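\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{|\mathbb S^n|}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\title[Constant $Q$-curvature with a fixed asymptotic polynomial]{Conformal metrics in $\R^n$ with constant $Q$-curvature, fixed asymptotic polynomial and arbitrary volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite volume solution of $(-\Delta)^{n/2}u=(n-1)!e^{nu}$ in $\R^n$ is the sum of a logarithmic potential and a polynomial. We prove that one and the same polynomial can occur with every volume if and only if $n\ge7$. In these dimensions we give an explicit coercive polynomial of degree six with this property. In the opposite direction, we show that each polynomial of degree at most four allows only a bounded set of volumes, without any symmetry or coercivity assumption. This determines when the problem of Hyder and Martinazzi, of prescribing both the polynomial and a large volume, can be solved for all volumes with a single polynomial.
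\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$. The metric $e^{2u}|dx|^2$ has the same constant $Q$-curvature as the round sphere $\mathbb S^n$, and finite volume $V$, when
\begin{equation}\label{eq}
(-\Delta)^{n/2}u=(n-1)!\,e^{nu}\quad\text{in }\R^n,\qquad V=\int_{\R^n}e^{nu}dx<\infty .
\end{equation}
For odd $n$ one requires $\int|u|(1+|x|)^{-2n}dx<\infty$, and the equation holds in the sense of tempered distributions. The structure of the solutions was found by Lin \cite{L} for $n=4$, Martinazzi \cite{M1} for even $n$, Jin, Maalaoui, Martinazzi \& Xiong \cite{JMMX} for $n=3$, and Hyder \cite{H3} for odd $n$.

\begin{thmA}
Every solution of \eqref{eq} is smooth and has the form
\begin{equation}\label{rep}
u(x)=\frac2{\Sn}\int_{\R^n}\ln\frac{1+|y|}{|x-y|}\,e^{nu(y)}dy-P(x)+c,
\end{equation}
where $c\in\R$ and $P$ is a polynomial, bounded from below, of degree at most $n-1$.
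\end{thmA}

Conversely, if $e^{nu}\in L^1$ and \eqref{rep} holds with $\deg P\le n-1$, then $u$ solves \eqref{eq}, because the kernel is a fundamental solution. We call $P$, which is determined up to a constant, the \emph{asymptotic polynomial} of $u$. We set
$$\V(P)=\{V:\ \text{\eqref{eq} has a solution with volume $V$ and asymptotic polynomial $P$}\}.$$

Small volumes are well understood. After the first non-spherical solutions of Chang \& Chen \cite{CC}, the works of Wei \& Ye \cite{WY}, Hyder \& Martinazzi \cite{HM} and Hyder \cite{H1} showed that $(0,\Sn)\subset\V(P)$ whenever $\deg P\le n-1$ and $P\to\infty$ at infinity. For $n=3,4$, all solutions satisfy $V\le\Sn$, see \cite{L,JMMX}.

In higher dimensions the volume can be large. This was discovered by Martinazzi \cite{M2} in $\R^6$. Huang \& Ye \cite{HY} obtained every volume for $n=6,10,14,\dots$, and Hyder \cite{H2} did so for all $n\ge5$. In these constructions the polynomial is not prescribed: it changes with the volume. Hyder \& Martinazzi \cite{HM} asked whether $P$ and $V\ge\Sn$ can be prescribed together, for polynomials with $x\cdot\nabla P\to\infty$. Two facts were then proved in \cite{H2}:
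\begin{itemize}
\item[(i)] if $P$ is radial, nonconstant and nondecreasing in $|x|$, then $\V(P)\subset(0,\Sn)$;
\item[(ii)] if $n\ge5$ and $P$ is radial and bounded from below, with $\deg P\le n-1$, then each $V>0$ belongs to $\V(P-c_1|x|^2+c_2|x|^4)$ for some $c_1,c_2>0$ depending on the solution.
\end{itemize}
More generally, the Pohozaev identity bounds $\V(P)$ as soon as $x\cdot\nabla P$ is bounded from below (see Lemma \ref{poh}). So one cannot prescribe all volumes in the class considered in \cite{HM}. The question that remains is whether this is possible for \emph{any} polynomial, or whether an unbounded volume always forces the polynomial to vary.

We show that the answer depends on the dimension. Write $x=(\bar x,z,w)\in\R^{n-2}\times\R\times\R$, and for $A\ge1$ let
\begin{equation}\label{PA}
P_A(x)=A\big[z(|\bar x|^2-1)-w\big]^2+A(|\bar x|^2-1)^2+(z-w^2)^2+w^2 .
\end{equation}
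This polynomial has degree six and tends to $+\infty$ at infinity.

\begin{thm}\label{T1}
Let $n\ge7$ and $A\ge A_0(n)$. Then $\V(P_A)=(0,\infty)$. More precisely, for every $V>0$ there is a solution of \eqref{eq} with volume $V$ such that, for some $c\in\R$,
$$u(x)=-P_A(x)-\frac{2V}{\Sn}\ln|x|+c+o(1)\quad\text{as }|x|\to\infty .$$
\end{thm}

No polynomial of lower degree has this property.

\begin{thm}\label{T2}
Let $n\ge3$ and let $P$ be a polynomial of degree at most four, bounded from below. Then $\V(P)$ is bounded.
\end{thm}

A nonconstant polynomial bounded from below has even degree. Hence Theorem A gives $\deg P\le4$ for $n\le6$, and we obtain the following.

\begin{cor}
If $n\ge7$, all volumes are attained with a single asymptotic polynomial. If $3\le n\le6$, then $\V(P)$ is bounded for every $P$.
\end{cor}

The main step towards Theorem \ref{T2} holds in every degree. It says that a large volume can never be spread out.

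\begin{thm}\label{T3}
For every polynomial $P$ bounded from below there is a constant $C$ such that all solutions of \eqref{eq} with asymptotic polynomial $P$ satisfy
$$V\le C\Big(1+\sup_{p\in\R^n}\int_{B_1(p)}e^{nu}dx\Big).$$
\end{thm}

To prove Theorem \ref{T1}, we locally minimize the free energy of the logarithmic gas, used for such equations in \cite{CLMP,K}, with a penalization in the spirit of \cite{dPF}. The volume concentrates near an $(n-3)$-sphere. A spherical layer is also the source of large volume in the radial construction of \cite{HY}. Here the polynomial is fixed, and the sphere keeps a radius close to $1$ while it moves to infinity along a valley of $P_A$ with steeper and steeper walls.

To prove Theorems \ref{T2} and \ref{T3}, we use the Pohozaev identity with vector fields adapted both to $P$ and to the solution. On finite sets, these fields are obtained by differentiating semialgebraic curves; testing Lipschitz conditions along curves is familiar from Mostowski's work \cite{Mo}. The finiteness principle of Fefferman \& Shvartsman \cite{FS} then produces fields on the whole space.

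Throughout, $\alpha=V/\Sn$.

\section{Proof of Theorem \ref{T1}}

\subsection{Preliminaries}
In this section $P=P_A$, $r=|\bar x|$ and $\sigma=r^2-1$. The letter $C$ denotes constants depending only on $n$, and in particular not on $A$ or $\alpha$. Notice that
\begin{equation}\label{coer}
P\ge\sigma^2+(z-w^2)^2+w^2\ge|x|/C-C .
\end{equation}
A function is called invariant if it depends only on $(r,z,w)$. We look for an invariant probability density $f$ and $\lambda\in\R$ such that
\begin{equation}\label{MF}
f=e^{n(\lambda-P-2\alpha U_f)},\qquad U_f(x):=\int_{\R^n}\ln|x-x'|\,f(x')dx'.
\end{equation}

For invariant $f$, the kernel can be replaced by its average $\Lambda(x,x')$ over the rotations of $\bar x'$. Let $d^2=(r-r')^2+(z-z')^2+(w-w')^2$. Let $s=|\theta-\theta'|$ for $\theta,\theta'\in\mathbb S^{n-3}$, and denote by $\langle\cdot\rangle$ the mean in $\theta'$. Then $\Lambda=\frac12\langle\ln(rr's^2+d^2)\rangle$. Put $\kappa=\langle\ln s\rangle$. As $s\le2$ and $\langle s^{-2}\rangle<\infty$, we have
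\begin{equation}\label{ker}
\kappa+\frac12\ln\Big(rr'+\frac{d^2}4\Big)\le\Lambda(x,x')\le\kappa+\frac12\ln(rr')+\frac{Cd^2}{rr'} .
\end{equation}
We will also use the elementary inequality
\begin{equation}\label{young}
a\ln a+ab\ge-e^{-b},\qquad a\ge0,\ b\in\R .
\end{equation}

Given $\alpha>0$, we define a number $t$ and a set $G$ as follows.
\begin{itemize}
\item \emph{Case 1: $\alpha\le A^{7/8}$.} Let $t=A^{1/4}$ and $G=\{r\ge1/2\}$.
\item \emph{Case 2: $\alpha>A^{7/8}$.} Let $t=(\alpha/4)^{1/3}$ and $G=\{1/2\le r\le2,\ (z,w)\in Q\}$, where $Q=[t^2/8,8t^2]\times[t/2,2t]$.
\end{itemize}
In both cases $t\to\infty$ as $A\to\infty$, uniformly in $\alpha$. Set
$$\Psi=+\infty\ \text{ in }G,\qquad\Psi=\frac{e^{-P}}{A+\alpha}\ \text{ in }G^c .$$
Let $\A$ be the convex set of invariant probability densities $f\le\Psi$ with $\int f(|\ln f|+P)<\infty$, and let
$$\F(f)=\int_{\R^n}\Big(\frac1n\ln f+P+\alpha U_f\Big)f\,dx .$$
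By \eqref{coer} and \eqref{young}, $U_f$ is locally bounded with at most logarithmic growth for $f\in\A$, so $\F$ is finite on $\A$. The bound $f\le\Psi$ gives
\begin{equation}\label{off}
\int_{G^c}(1+P+|\ln r|)f\le\frac C{A+\alpha},\qquad\int_{G^c}f|\ln f|\le C .
\end{equation}
We have $f\le1$ in $G^c$, and $rr'+(r-r')^2/4\ge1/16$ for $x'\in G$. Therefore \eqref{ker} yields
\begin{equation}\label{Ulow}
U_f(x)\ge\int_G\ln\big(1+|(z,w)-(z',w')|\big)f(x')dx'-C\ge-C\quad\text{in }\R^n .
\end{equation}

\begin{lem}\label{min}
For $A$ large, $\F$ has a minimizer $f$ in $\A$. It satisfies
\begin{equation}\label{EL}
f=\min\big\{\Psi,\ e^{n(\lambda-P-2\alpha U_f)}\big\},\qquad\lambda\le C\big(\F(f)_++1+\alpha\big),
\end{equation}
for some $\lambda\in\R$, and
\begin{equation}\label{up}
\F(f)\le\kappa\alpha+t^2+\frac\alpha{2t}+C\Big(\frac{A+\alpha}{t^2}+\ln(At)\Big).
\end{equation}
\end{lem}

\begin{proof}
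Let $h=1/(At^2)$ and $T=\{|\sigma-1/t|\le h,\ |z-t^2|\le h,\ |w-t|\le h\}\subset G$. In $T$ we have $|z\sigma-w|\le C/A$ and $|z-w^2|\le C$, so that
$$P\le t^2+CA/t^2+C,\qquad\ln r\le\frac1{2t}+h .$$
Moreover $|T|\ge h^3/C$, and $d\le Ch$ on $T\times T$. By \eqref{ker}, the energy of the uniform density on $T$ is at most the right hand side of \eqref{up}.

By \eqref{Ulow}, \eqref{young} and \eqref{coer}, the integrals $\int f_j(|\ln f_j|+P)$ are bounded along a minimizing sequence. Hence a subsequence converges weakly in $L^1$ to some $f\in\A$. The convex term $\int(\frac1n\ln f+P)f$ is weakly lower semicontinuous. For the other term, write
$$\int U_f\,f=\kappa+\int f\ln r+\iint\Big(\Lambda-\kappa-\frac12\ln(rr')\Big)f(x)f(x').$$
The last kernel is nonnegative by \eqref{ker}. Also, $\ln r$ is bounded from below in $G$ and $\Psi\ln r\in L^1(G^c)$. So both integrals are weakly lower semicontinuous, and $f$ is a minimizer. This proves \eqref{up}.

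Compare $f$ with $(1-\tau)f+\tau g$, for $g\in\A$ and $\tau\to0^+$. By the convexity of $a\ln a$, we see that $f$ minimizes
$$g\mapsto\int\Big(\frac1n\ln g+P+2\alpha U_f\Big)g$$
in $\A$. Choose $\lambda$ so that $g_\lambda=\min\{\Psi,e^{n(\lambda-P-2\alpha U_f)}\}$ has integral one; then $g_\lambda\in\A$ by \eqref{Ulow}. For each $x$, the value $g_\lambda(x)$ is the unique minimum point in $[0,\Psi(x)]$ of
$$a\mapsto a\Big(\frac1n\ln a+P+2\alpha U_f-\lambda-\frac1n\Big).$$
Hence $f=g_\lambda$.

Finally, $\lambda=\frac1n\ln f+P+2\alpha U_f$ in $G$. Using \eqref{young} and \eqref{Ulow}, we get
$$2\F(f)-\lambda\int_Gf=\int_G\Big(\frac1n\ln f+P\Big)f+2\int_{G^c}\Big(\frac1n\ln f+P+\alpha U_f\Big)f\ge-C(1+\alpha).$$
Since $\int_Gf\ge1/2$ by \eqref{off}, the bound on $\lambda$ follows.
\end{proof}

\subsection{The constraint is not active}

\begin{prop}\label{inact}
If $A\ge A_0(n)$, then for every $\alpha>0$ the minimizer satisfies
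\begin{equation}\label{star}
\frac P2+2\alpha U_f>\lambda+\ln(A+\alpha)\quad\text{in }G^c .
\end{equation}
\end{prop}

\begin{proof}
In Case 1, \eqref{up} and \eqref{EL} give $\lambda\le CA^{7/8}$. In $G^c$ we have $P\ge A/2$ and $\alpha U_f\ge-CA^{7/8}$, so \eqref{star} holds for $A$ large.

In Case 2 we have $\alpha=4t^3$ and $A\le Ct^{24/7}$. Thus
\begin{equation}\label{up2}
\F(f)\le\kappa\alpha+3t^2+Ct^{10/7},\qquad\lambda+\ln(A+\alpha)\le C\alpha .
\end{equation}
We proceed in three steps.

\smallskip
\emph{Step 1. A pointwise bound in $G$.} Let $\eta=z\sigma-w$ and $\beta=z-w^2$. In $G$,
$$\sigma=\frac{w+\eta}z=\frac1w+\frac\eta z-\frac\beta{zw},\qquad\ln r\ge\frac\sigma2-C\sigma^2,\qquad\sigma^2\le C\,\frac{t^2+\eta^2}{t^4}.$$
Consequently
$$\alpha\ln r\ge\frac{2t^3}w-C\big(t|\eta|+\eta^2+|\beta|+t\big).$$
On the other hand, $P\ge A\eta^2+\beta^2+w^2$ and
$$w^2+\frac{2t^3}w-3t^2=\frac{(w-t)^2(w+2t)}w\ge(w-t)^2 .$$
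For $A$ large, we obtain
\begin{equation}\label{pt}
P+\alpha\ln r\ge3t^2+(w-t)^2+\frac{\beta^2}2-C\Big(\frac{t^2}A+t\Big)\quad\text{in }G .
\end{equation}

\emph{Step 2. Location of the mass.} By \eqref{ker},
$$\F(f)\ge\kappa\alpha+\int\Big(\frac1n\ln f+P+\alpha\ln r\Big)f .$$
The part of this integral over $G^c$ is at least $-C$, by \eqref{off}. Taking $b=\ln|G|$ in \eqref{young} gives $\int_Gf\ln f\ge-C\ln t$. Moreover $3t^2\int_Gf\ge3t^2-C$. We deduce from \eqref{up2} and \eqref{pt} that
$$\int_G\Big((w-t)^2+\frac{\beta^2}2\Big)f\le C\Big(\frac{t^2}A+t^{10/7}\Big).$$
Hence, for $A$ large, the set $G_0=\{x\in G:|w-t|\le t/4,\ |\beta|\le t\}$ carries at least half of the mass of $f$. In $G_0$ we have $t^2/2\le z\le2t^2$, so $(z,w)$ is at distance at least $t/4$ from $\R^2\setminus Q$.

\smallskip
\emph{Step 3. Proof of \eqref{star}.} Let $x\in G^c$. If $(z,w)\notin Q$, Step 2 and \eqref{Ulow} give $2\alpha U_f(x)\ge\alpha(\ln t-C)$. If $(z,w)\in Q$, then $|\sigma|\ge3/4$ and $|\eta|\ge t^2/C$, so
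$$\frac P2+2\alpha U_f\ge\frac{t^4}C-C\alpha\ge\alpha\Big(\frac tC-C\Big).$$
In both situations, \eqref{star} follows from \eqref{up2} when $A$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{T1} completed}
Fix $A\ge A_0(n)$ and $V>0$. By \eqref{star}, $e^{n(\lambda-P-2\alpha U_f)}<\Psi$ in $G^c$. So \eqref{EL} reduces to \eqref{MF}. The function
$$u=\lambda+\frac1n\ln V-P-2\alpha U_f$$
then satisfies $e^{nu}=Vf$ and \eqref{rep}. Since $\deg P=6\le n-1$, it solves \eqref{eq} with volume $V$. By \eqref{MF}, \eqref{Ulow} and \eqref{coer}, $f$ is bounded and decays exponentially. Hence $U_f=\ln|x|+o(1)$ at infinity. \qed

\section{Proof of Theorems \ref{T2} and \ref{T3}}

\subsection{Preliminaries}
Adding a constant, we assume $P\ge0$. Let $u$ be a solution with asymptotic polynomial $P$, and let $\nu$ be the probability measure $V^{-1}e^{nu}dx$. For a vector field $X$, set
$$K_X(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.$$
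Double integrals are taken with respect to $\nu\otimes\nu$. We begin with a form of the Pohozaev identity; compare \cite{X} for $X(x)=x$.

\begin{lem}\label{poh}
If $X$ is Lipschitz in $\R^n$ and $X\cdot\nabla P$ is bounded from below, then
$$\int X\cdot\nabla P\,d\nu+\alpha\iint K_X\le\Lip(X).$$
In particular, $\alpha\le1-\inf x\cdot\nabla P$.
\end{lem}

\begin{proof}
By \eqref{rep}, $\nabla u(x)=-\nabla P(x)-2\alpha\int\frac{x-y}{|x-y|^2}d\nu(y)$. If $X$ has compact support, we expand $\int\operatorname{div}(e^{nu}X)dx=0$ and symmetrize the double integral. This gives
$$\int X\cdot\nabla P\,d\nu+\alpha\iint K_X=\frac1n\int\operatorname{div}X\,d\nu .$$
In general, apply this identity to $\chi_jX$. Here $\chi_j=\chi(\cdot/j)$, where $0\le\chi\le1$ is a smooth cut-off function equal to $1$ near the origin. These fields are uniformly Lipschitz. We conclude by Fatou's lemma for the first term and dominated convergence for the other two.
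\end{proof}

We will use the following result \cite[Theorem 1.1]{FS}.

\begin{thmB}
Let $M$ be a metric space and let $F(x)\subset\R^n$, $x\in M$, be nonempty compact convex sets. Assume that on every subset of $M$ with at most $2^n$ points there is a $1$-Lipschitz map $\xi$ with $\xi(x)\in F(x)$. Then there is a map $X:M\to\R^n$ with $X(x)\in F(x)$, whose Lipschitz constant is bounded in terms of $n$ only.
\end{thmB}

We also need three standard facts on semialgebraic sets \cite{BCR,D}. A set defined by a first order formula in polynomial inequalities is semialgebraic. A semialgebraic family of nonempty sets has a semialgebraic section. A semialgebraic function of $t\in\R$ is, for large $t$, a convergent Puiseux series in $1/t$.

\subsection{Vector fields adapted to $P$}
Fix $0<\e<1$. For $R,\gamma\ge1$ and $h\in\R^n$, let $E_{R,\gamma}(h)$ be the set of vectors $\theta h+e$ with
$$|e|\le\e\max\{1,|h|\},\qquad0\le\theta\le4\gamma,\qquad\theta\ge\gamma\ \text{ if }|h|\ge R/2 .$$
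The condition $\zeta\in E_{R,\gamma}(h)$ is closed and convex in $(\zeta,\gamma)$.

Let $S\subset\R^n$ be finite. We say that $\xi:S\to\R^n$ is \emph{$L$-admissible} if, for all $x,y\in S$,
$$|\xi(x)|\le L|x|,\qquad|\xi(x)-\xi(y)|\le L|x-y|,\qquad\xi(x)\cdot\nabla P(x)\ge\frac{P(x)}L-1 .$$
We say that $\xi$ has \emph{rate $\gamma$ at scale $R$} if
$$\xi(x)-\xi(y)\in E_{R,\gamma}(x-y)\quad\text{for all }x,y\in S\text{ with }|x-y|\le2R^4 .$$

\begin{lem}\label{fin}
For every $N$ there is $L=L(P,N,\e)\ge4$ with the following property. Let $S$ have at most $N$ points, let $R_0\ge L$ and $R_1,\dots,R_N\ge R_0$. Then there are an $L$-admissible $\xi$ on $S$ and $\gamma_0,\dots,\gamma_N\in[1,L]$, with $\gamma_0=1$, such that $\xi$ has rate $\gamma_l$ at scale $R_l$ for each $l$.
\end{lem}

\begin{proof}
Suppose not. Then for each $t\ge4$ there are points $x_1(t),\dots,x_N(t)$ and scales $R_l(t)\ge R_0(t)\ge t$ for which the conclusion fails with $L=t$. Failure is a semialgebraic condition, so we can choose these data semialgebraic in $t$. For large $t$ they are Puiseux series, and any inequality between such series is eventually true or eventually false.

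Let $R_0\sim c_0t^a$; then $a\ge1$. Put $D=\frac ta\frac d{dt}$. For a nonzero scalar or vector Puiseux series $g$ with leading exponent $b$, set $\deg g=b/a$, so that
$$Dg=(\deg g)\,g+o(|g|)\quad\text{as }t\to\infty .$$
Set also $\deg0=-\infty$. We claim that $\xi(x_i)=Dx_i$ and $\gamma_l=\deg R_l$ satisfy the conclusion with $L=t$ for large $t$. This will be a contradiction.

Clearly $\gamma_0=1\le\gamma_l\le t$. The first two admissibility conditions hold because $|Dg|\le t|g|$ for large $t$. For the third one, let $g=P(x_i)\ge0$, so that $Dg=\xi(x_i)\cdot\nabla P(x_i)$. If $\deg g>0$, then $Dg\ge g/t$. If $\deg g\le0$, then $Dg$ and $g/t$ both tend to zero.

Finally, let $h=x_i-x_j$ and $\theta=\max\{\deg h,0\}$. Then $Dh-\theta h=o(\max\{1,|h|\})$. If $|h|\le2R_l^4$ then $\theta\le4\gamma_l$, and if $|h|\ge R_l/2$ then $\theta\ge\gamma_l$. The claim is proved.
\end{proof}

\begin{cor}\label{mean}
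There is $C=C(P)$ such that $\int P\,d\nu\le C(1+\alpha)$.
\end{cor}

\begin{proof}
Take $L$ from Lemma \ref{fin} with $N=2^n$ and $\e=1/2$. Apply Theorem B to $\R^n$ with the distance $L|x-y|$ and the sets
$$F(x)=\{\zeta:\ |\zeta|\le L|x|,\ \zeta\cdot\nabla P(x)\ge P(x)/L-1\}.$$
We get a Lipschitz field $X$, depending only on $P$, with $X\cdot\nabla P\ge P/L-1$. Now use Lemma \ref{poh} and $|K_X|\le\Lip(X)$.
\end{proof}

In the next statement, it is essential that $C$ does not depend on $k$ or $\e$.

\begin{prop}\label{fields}
For every $k$ there is $L=L(P,k,\e)\ge4$ with the following property. Let $\rho\ge L$, $p_0\in\R^n$ and $p_1,\dots,p_k\in\overline B_{\rho^4}(p_0)$. Then there are $\xi_0,\dots,\xi_k\in\R^n$ and, for each $R\ge\rho$, a number $\gamma_R\in[1,L]$ and a field $X_R$ on $\overline B_{R^4}(p_0)$, such that $\gamma_\rho=1$ and
\begin{itemize}
\item[(a)] $X_R\cdot\nabla P\ge-1$;
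\item[(b)] $|X_R(x)-X_R(y)|\le C\min\{L|x-y|,\ \gamma_R(1+|x-y|)\}$, with $C=C(n)$;
\item[(c)] $X_R(x)-\xi_j\in E_{R,\gamma_R}(x-p_j)$ for $j=0,\dots,k$.
\end{itemize}
\end{prop}

\begin{proof}
Let $m=n(k+1)$, and take $L$ from Lemma \ref{fin} with $N=k+1+2^{n+1}(m+1)$. For $R\ge\rho$ and a finite set $S\subset\overline B_{R^4}(p_0)$, let $\mathcal C(R,S)\subset\R^m\times[1,L]$ be the set of
$$\big(\xi(p_0),\dots,\xi(p_k),\gamma\big),$$
where $\xi$ is $L$-admissible on $S\cup\{p_0,\dots,p_k\}$ and has rate $\gamma$ at scale $R$. When $R=\rho$ we also require $\gamma=1$. These sets are compact and convex, and they decrease as $S$ increases.

Consider their projections to $\R^m$, for all $R\ge\rho$ and all $S$ with at most $2^{n+1}$ points. By Lemma \ref{fin} with $R_0=\rho$, any $m+1$ of these projections intersect. By Helly's theorem, all of them have a common point $(\xi_0,\dots,\xi_k)$.

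Now fix $R$. The compact intervals
$$\{\gamma:(\xi_0,\dots,\xi_k,\gamma)\in\mathcal C(R,S)\},\qquad\#S\le2^n,$$
intersect pairwise, because the union of two such sets $S$ has at most $2^{n+1}$ points. So they have a common point $\gamma_R$.

For $x\in\overline B_{R^4}(p_0)$, let $F(x)$ be the compact convex set of values $X_R(x)$ allowed by (a) and (c). On each set with at most $2^n$ points, $F$ has a selection $\xi$ with
$$|\xi(x)-\xi(y)|\le\omega(|x-y|),\qquad\omega(s)=\min\{Ls,5\gamma_R(1+s)\}.$$
As $\omega$ is concave and increasing with $\omega(0)=0$, the function $\omega(|x-y|)$ is a distance. Theorem B gives $X_R$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
The points $p_j$ will be provided by the following lemma.

\begin{lem}\label{net}
There is $k=k(n,\e)$ with the following property. If $\mu$ is a nonatomic probability measure carried by a closed set $I\subset\R^n$, there are $p_1,\dots,p_k\in I$ such that $d(x)=\min_j|x-p_j|$ satisfies
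$$\mu\otimes\mu\big\{(x,y):\min\{d(x),d(y)\}>\e|x-y|\big\}\le\e .$$
\end{lem}

\begin{proof}
Let $x_1,\dots,x_{k+2}$ be independent points with law $\mu$, and let $r_i=\min_{j\ne i}|x_i-x_j|$. Call a pair $i\ne j$ bad if $\min\{r_i,r_j\}>\e|x_i-x_j|$. For fixed $i$, the points $x_j\in B_{r_i/\e}(x_i)$ with $r_j\ge r_i$ are $r_i$-separated, so there are at most $(3/\e)^n$ of them. Hence at most $2(k+2)(3/\e)^n$ ordered pairs are bad.

By symmetry, the pair $(k+1,k+2)$ is bad with probability at most $2(3/\e)^n/(k+1)$. This is less than $\e$ for $k$ large. Take $p_j=x_j$ for $j\le k$. If $(x_{k+1},x_{k+2})$ belongs to the set in the statement, then this pair is bad. Fubini's theorem gives the result.
\end{proof}

Let $q=\sup_p\nu(B_1(p))$. It is enough to show that $\alpha$ is bounded when $q$ is small, both in terms of $P$ only. Below, $C$ and $C_0$ depend only on $n$. We will fix first $\delta\in(0,1/2)$ and then $\e\in(0,1/10)$, both depending only on $n$. They determine $k$ by Lemma \ref{net} and $L$ by Proposition \ref{fields}.

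\smallskip
\emph{Step 1. Construction of the field.} The function $s\mapsto\max_p\nu(B_s(p))$ is continuous and increases from $0$ to $1$. Choose $\rho$ and $p_0$ with
\begin{equation}\label{rho}
\nu(B_\rho(p_0))=\max_p\nu(B_\rho(p))=1-\delta .
\end{equation}
Since $1-\delta\le C(1+\rho)^nq$, we have $\rho\ge e^L>54$ if $q$ is small. Write $r(x)=|x-p_0|$, $I=\{r\le\rho^2\}$ and $O=\R^n\setminus I$. Choose $p_1,\dots,p_k\in I$ by Lemma \ref{net}, applied to $\nu|_I/\nu(I)$. Then apply Proposition \ref{fields}.

For integers $l\ge0$, let $R_l=\rho^{2^l}$, $X_l=X_{R_l}$ and $\gamma_l=\gamma_{R_l}$. Define
$$\tau(x)=\log_2\frac{\ln\max\{r(x),\rho^2\}}{\ln\rho}\ge1,\qquad\phi_l=(1-|\tau-l-1|)_+ .$$
The $\phi_l$ form a partition of unity, and $\phi_0=1$ in $I$. If $\phi_l(x)>0$, then $r(x)<R_l^4$; if moreover $x\in O$, then $r(x)>R_l$. So we can set
$$X=\sum_l\phi_lX_l,\qquad\Gamma=\sum_l\phi_l\gamma_l\ge1 .$$
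Then $X\cdot\nabla P\ge-1$ in $\R^n$, while $X=X_\rho$ and $\Gamma=1$ in $I$.

For $r(y)\le r(x)$, write
$$X(x)-X(y)=\sum_l\phi_l(x)\big(X_l(x)-X_l(y)\big)+\sum_l\big(\phi_l(x)-\phi_l(y)\big)\big(X_l(y)-\xi_0\big).$$
Here $X_l(y)$ is defined whenever its coefficient is nonzero. By (c) and the definition of $\tau$,
$$|X_l(y)-\xi_0|\le5L\max\{1,r(y)\},\qquad\sum_l|\phi_l(x)-\phi_l(y)|\le\frac{C|x-y|}{\max\{1,r(y)\}\ln\rho}.$$
As $\ln\rho\ge L$, the second sum is bounded by $C|x-y|$. We estimate the first sum by (b). Setting $K^*=K_X\mathbf 1_{\{|x-y|\ge1\}}$, we obtain
\begin{equation}\label{Kb}
\Lip(X)\le CL,\qquad|K^*(x,y)|\le C_0\Gamma(x)\quad\text{if }r(y)\le r(x).
\end{equation}

\emph{Step 2. Pairs with a point in $O$.} Let $x\in O$ and $y\in B_\rho(p_0)$. By (c), we have $|X(y)-\xi_0|\le5\rho$ and
$$X(x)-\xi_0=\theta(x-p_0)+e,\qquad\Gamma(x)\le\theta\le4\Gamma(x),\quad|e|\le\e r(x).$$
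Since $r(x)>\rho^2$, $\rho>54$ and $\e<1/10$, it follows that
$$|X(x)-X(y)-\theta(x-y)|\le9\Gamma(x)\rho+\e r(x)\le\frac{\Gamma(x)}2|x-y| .$$
Thus $K^*(x,y)\ge\Gamma(x)/2$. The remaining points $y$ have measure at most $\delta$. By \eqref{Kb},
$$\int_{\{r(y)\le r(x)\}}K^*(x,y)\,d\nu(y)\ge\Gamma(x)\Big(\frac{1-\delta}2-C_0\delta\Big)\ge\frac14,$$
provided that $\delta=\delta(n)$ is small; this fixes $\delta$. As $K^*$ is symmetric,
\begin{equation}\label{outer}
\iint_{(I\times I)^c}K^*\ge\frac{\nu(O)}2 .
\end{equation}

\emph{Step 3. Pairs in $I\times I$.} Let $x,y\in I$ with $|x-y|\ge1$, and assume that $|y-p_j|\le\e|x-y|$ for some $j$. By (c) with $\gamma_\rho=1$, we have $|X(y)-\xi_j|\le5\e|x-y|$ and
$$X(x)-\xi_j=\theta(x-p_j)+e,\qquad0\le\theta\le4,\quad|e|\le2\e|x-y| .$$
Moreover $\theta\ge1$ if $|x-y|\ge\rho$, because then $|x-p_j|\ge\rho/2$. Therefore
$$K^*(x,y)\ge\mathbf 1_{\{|x-y|\ge\rho\}}-11\e .$$
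The same inequality holds if the roles of $x$ and $y$ are exchanged, and it is trivial if $|x-y|<1$. By Lemma \ref{net}, it holds in $I\times I$ outside a set of measure at most $\e$. On that set, $K^*\ge-C_0$.

By \eqref{rho}, the pairs with $|x-y|\ge\rho$ have measure at least $\delta$. Hence
\begin{equation}\label{inner}
\iint_{I\times I}K^*\ge\big(\delta-2\nu(O)\big)_+-C\e\ge\frac\delta4-\frac{\nu(O)}2-C\e .
\end{equation}

\emph{Step 4. Conclusion.} The pairs with $|x-y|<1$ have measure at most $q$. From \eqref{Kb}, \eqref{outer} and \eqref{inner},
$$\iint K_X\ge\frac\delta4-C\e-CLq .$$
Fix $\e$ so that $C\e\le\delta/16$. If $q$ is small in terms of $L$, the right hand side is at least $\delta/8$. Lemma \ref{poh} then gives $\alpha\delta/8\le1+CL$. \qed

\subsection{Proof of Theorem \ref{T2} completed}
From now on $\deg P\le4$, and the constants may depend on $P$. The degree enters only through the following inequality.

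\begin{lem}\label{quart}
For all $x,y\in\R^n$,
$$(x-y)\cdot\big(\nabla P(x)-\nabla P(y)\big)\ge-C|x-y|^2\sqrt{P(x)+P(y)} .$$
\end{lem}

\begin{proof}
Let $p=(x+y)/2$ and $h=(x-y)/2$. We can write
$$\frac{P(p+th)+P(p-th)}2=g(t^2),$$
where $g$ has degree at most two and is nonnegative on $[0,\infty)$. Its quadratic coefficient $a$ satisfies $0\le a\le C|h|^4$. From $g(1)+g'(1)s+as^2\ge0$ for all $s\ge0$, we get $g'(1)\ge-2\sqrt{a\,g(1)}$. The left hand side in the lemma equals $8g'(1)$, and $2g(1)=P(x)+P(y)$.
\end{proof}

By Theorem \ref{T3}, there is $c\in(0,1)$, depending only on $P$, such that every solution with $\alpha>1/c$ satisfies $\nu(B_1(p_0))\ge c$ for some $p_0$. Consider such a solution. Let
$$Y(x)=\psi(|x|)\frac x{|x|},\qquad\psi(s)=s\ \text{ for }s\le2,\qquad\psi(s)=\Big(2-\frac{c^3}2(s-2)\Big)_+\ \text{ for }s\ge2 .$$
The field $Y$ is odd and has compact support. Its differential is symmetric, with eigenvalues in $[-c^3/2,1]$. Thus $\Lip(Y)\le1$, $K_Y\ge-c^3/2$ everywhere, and $K_Y=1$ in $B_2\times B_2$.

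For $X=Y*\nu$ we have $K_X(x,y)=\int K_Y(x-p,y-p)d\nu(p)$. Considering the triples $x,y,p\in B_1(p_0)$, we get
$$\iint K_X\ge c^3-\frac{c^3}2=\frac{c^3}2 .$$

Let $X_j=\chi_j\,\big(Y*(\chi_j\nu)\big)$, with $\chi_j$ as in the proof of Lemma \ref{poh}. These fields have compact support, converge pointwise to $X$, and satisfy $\Lip(X_j)\le2$ for large $j$. By the oddness of $Y$, Lemma \ref{quart} and Corollary \ref{mean},
\begin{align*}
\int X_j\cdot\nabla P\,d\nu&=\frac12\iint\chi_j(x)\chi_j(y)\,Y(x-y)\cdot\big(\nabla P(x)-\nabla P(y)\big)\\
&\ge-C\iint\sqrt{P(x)+P(y)}\ \ge\ -C\sqrt{1+\alpha}.
\end{align*}
Apply Lemma \ref{poh} to $X_j$ and let $j\to\infty$. We obtain
$$\frac{c^3}2\,\alpha\le2+C\sqrt{1+\alpha},$$
which bounds $\alpha$ in terms of $P$. \qed

\section{Further remarks and open questions}

For $n\ge5$, the bound in Theorem \ref{T2} must depend on $P$, since all volumes occur with quartic polynomials by \cite{H2}. Our proof of this bound is not effective, because Lemma \ref{fin} is proved by contradiction.

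\medskip
\noindent\textbf{Question 1.} For a quartic $P$, can $\sup\V(P)$ be estimated explicitly in terms of $P$?

\medskip
Hyder \& Martinazzi pointed out in \cite{HM} that the condition $P\to\infty$ is weaker than $x\cdot\nabla P\to\infty$. Both conditions allow all volumes below $\Sn$. For large volumes the difference is essential: the second condition makes $\V(P)$ bounded by Lemma \ref{poh}, while Theorem \ref{T1} shows that the first does not. In particular, $\V(P)$ is bounded when the leading homogeneous part of $P$ is positive definite, so every example like \eqref{PA} has a degenerate leading part. Theorem \ref{T3} restricts the way in which large volumes can appear, but we do not have a description of all the polynomials which allow them.

\medskip
\noindent\textbf{Question 2.} For $n\ge7$, which polynomials have unbounded $\V(P)$? Does $\V(P)$ then contain a half-line?

\end{document}
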